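\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Super-rigidity in arbitrary codimension]{Super-rigidity for CR embeddings into hyperquadrics in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\C^{n+1}$ be a Levi-nondegenerate hypersurface of signature $l\ge1$, and let $f_0$ embed $M$ into a hyperquadric $Q^{N_0}_l$ of the same signature. Baouendi, Ebenfelt and Huang proved that, if $N_0-n<l$, then every embedding of $M$ into any $Q^N_l$ is congruent to $f_0$. We prove this in every codimension, assuming only that the Zariski closure of the image has codimension less than $l$. This bound is sharp, and a generic embedding satisfies it. We also give a criterion on the second fundamental form that applies to hyperquadrics in Hilbert space. When these targets are allowed, a generic entire graph is rigid if and only if $N_0-n<l(l+1)/2$.
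\end{abstract}

\maketitle

\section{Introduction}

The rigidity of local holomorphic mappings between spheres goes back to Poincar\'e and Alexander \cite{A}. By work of Webster \cite{W79}, Faran \cite{Fa} and Huang \cite{Hu99}, it persists as long as the codimension is smaller than the CR dimension of the source, and it fails beyond that range. Uniqueness theorems for embeddings of curved hypersurfaces in low codimension were obtained in \cite{W79}, \cite{EHZ1}, \cite{EHZ2}.

An indefinite Levi form gives much more. Baouendi and Huang \cite{BH} showed that transversal mappings between hyperquadrics of the same positive signature are linear in every codimension. Baouendi, Ebenfelt and Huang \cite{BEH} extended this super-rigidity to curved hypersurfaces having one embedding of codimension less than the signature. Later work treats a small signature difference \cite{BEH2}, \cite{ES}, mappings of hyperquadrics into targets of any finite signature \cite{GLV}, and transversality in arbitrary codimension \cite{HZZ}. For curved sources, all these uniqueness theorems require an embedding whose codimension is bounded linearly in terms of the dimension. In this paper we show that super-rigidity holds for generic embeddings of every codimension. We also find the exact codimension at which it stops being generic if infinite-dimensional targets are allowed.

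Throughout, $1\le l\le n/2$, and $M\subset\C^{n+1}$ is a connected real-analytic hypersurface whose Levi form has $l$ eigenvalues of one sign and $n-l$ of the other. For $n\le N\le\infty$, we equip $\C^{N+2}$, read as $\ell^2$ if $N=\infty$, with the form
\begin{equation}\label{form}
\la Z,W\ra=-\sum_{j=0}^lZ_j\overline{W_j}+\sum_{j>l}Z_j\overline{W_j}.
\end{equation}
Its null lines make up the hyperquadric $Q^N_l\subset\CP^{N+1}$. By a \emph{CR embedding} $f\colon M\to Q^N_l$ we mean a holomorphic mapping of a neighborhood of $M$ into $\CP^{N+1}$ such that $\la F,F\ra$ is a defining function of $M$ for each local holomorphic lift $F$. Such a mapping is locally an embedding. For finite $N$, by \cite{HZZ}, the definition only asks that $f$ send $M$, but not a neighborhood of $M$, into $Q^N_l$.

Let $f_0\colon M\to Q^{N_0}_l$ be a CR embedding; $N_0$ will always be finite. We call $f_0$ \emph{super-rigid} if, for every finite $N\ge N_0$, every CR embedding $f$ of a connected open piece of $M$ into $Q^N_l$ has the form
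\begin{equation}\label{cong}
f=T\circ L\circ f_0 .
\end{equation}
Here $L([Z])=[Z:0]$, and $T$ is induced by a linear automorphism preserving \eqref{form}. If this also holds for $N=\infty$, we call $f_0$ \emph{strongly super-rigid}. As in \cite{BEH}, one case has to be excluded, because $Q^n_{n/2}$ has an automorphism exchanging its two sides:
\begin{equation}\label{nonflat}
\text{if $l=n/2$, then $M$ is nowhere locally equivalent to $Q^n_{n/2}$.}
\end{equation}
Our first result is the following.

\begin{Thm}\label{t:zar}
Assume \eqref{nonflat}. Let $f_0\colon M\to Q^{N_0}_l$ be a CR embedding, and let $X\subset\CP^{N_0+1}$ be the smallest complex algebraic variety containing $f_0(M)$. If $X$ has codimension less than $l$, then $f_0$ is super-rigid.
\end{Thm}

Since $X$ has codimension at most $N_0-n$, this contains the main theorem of \cite{BEH}. It puts no bound on $N_0$: an embedding whose components satisfy no homogeneous polynomial relation is always super-rigid.

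Our second criterion is local. For $p\in M$, let $H_p=T^{1,0}_pM$. Let $|\II_p|$ be the vector space of quadratic forms on $H_p$ spanned by the components of the CR second fundamental form of $f_0$ (see Section \ref{s:prelim}). For $k\ge1$, put
$$
c(k)=l+(l-1)+\dots+\big(l+1-\min(k,l)\big).
$$
Thus $c(1)=l$, and $c(k)=l(l+1)/2$ for $k\ge l$. Consider the following condition at $p$.
\begin{itemize}
\item[(R)] For each $1\le k\le n$ and each complex subspace $K\subset H_p$ of codimension $k$, the elements of $|\II_p|$ that vanish on $K$ form a space of dimension less than $c(k)$.
\end{itemize}

\begin{Thm}\label{t:sff}
Assume \eqref{nonflat}. If a CR embedding $f_0\colon M\to Q^{N_0}_l$ satisfies {\rm (R)} on a dense open subset of $M$, then it is strongly super-rigid.
\end{Thm}

To speak of generic embeddings, write $z=(z',z'')\in\C^l\times\C^{n+1-l}$ and $p_0=(0,\dots,0,1)$. Let $\mathcal E_r$ be the space of entire mappings $\varphi\colon\C^{n+1}\to\C^r$ with $\varphi(p_0)=0$ and $d\varphi(p_0)=0$, in the compact-open topology. A small neighborhood $M_\varphi$ of $p_0$ in the zero set of
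\begin{equation}\label{family}
\rho_\varphi=-1-|z'|^2+|z''|^2+|\varphi(z)|^2
\end{equation}
is a Levi-nondegenerate hypersurface of signature $l$. The mapping $f_\varphi=[1:z:\varphi(z)]$ is a CR embedding of $M_\varphi$ into $Q^{n+r}_l$.

\begin{Thm}\label{t:gen}
Let $r\ge1$.
\begin{itemize}
\item[(a)] The embedding $f_\varphi$ is super-rigid for all $\varphi$ in a dense $G_\delta$ subset of $\mathcal E_r$.
\item[(b)] If $r<l(l+1)/2$, then $f_\varphi$ is strongly super-rigid for all $\varphi$ in a dense open subset of $\mathcal E_r$.
\item[(c)] If $r\ge l(l+1)/2$, then there is a nonempty open subset of $\mathcal E_r$ in which no $f_\varphi$ is strongly super-rigid.
\end{itemize}
\end{Thm}

By (a) and (c), there are hypersurfaces with exactly one finite-dimensional embedding of signature $l$, up to congruence, and a different one in Hilbert space. Some remarks are in order.

\begin{Rem}
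The bound in Theorem \ref{t:zar} is sharp for all $n$ and $l$. Let $b=\exp(z_1^2)-1$ and $\varphi=(b,bz')$. Then $X$ has codimension $l$, and \eqref{nonflat} holds because $\II_{p_0}\ne0$. The identity
$$
(1+|b|^2)\rho_\varphi=-1-|z'|^2+(1+|b|^2)|z''|^2+|b|^4(1+|z'|^2)
$$
gives a second finite-dimensional CR embedding, which is not of the form \eqref{cong}.
\end{Rem}

\begin{Rem}
If $f_0$ is super-rigid and $f_1\colon M_1\to Q^N_l$ is a CR embedding with $N_0\le N<\infty$, then every local CR equivalence $g\colon M\to M_1$ satisfies $f_1\circ g=T\circ L\circ f_0$. So, for generic embedded hypersurfaces, the equivalence problem reduces to linear congruence. In low codimension such a reduction was found in \cite{EHZ2}.
\end{Rem}

\begin{Rem}
Condition (R) is automatic if $N_0-n<l$, but it does not bound $N_0$. For example, it holds for $f_\varphi$ whenever $\varphi$ depends on fewer than $l$ variables. It is analogous to the nullity conditions of do Carmo and Dajczer \cite{dCD}; for generic rigidity in Riemannian geometry, see \cite{BBG}. Theorems \ref{t:zar} and \ref{t:sff} give sufficient conditions, and we do not characterize all super-rigid embeddings.
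\end{Rem}

\begin{Rem}
The proof of Theorem \ref{t:zar} extends the second embedding to $X\cap Q^{N_0}_l$ by means of Segre varieties, in the tradition of \cite{W77}, \cite{Fo}, \cite{Hu94}. The form $a_p$ in Section \ref{s:gauss} corresponds to Huang's geometric rank, whose vanishing was studied for hyperquadric sources in \cite{HLTX}. The last step in Proposition \ref{p:core} uses the idea of Cartan's prolongation of fundamental forms (see \cite{GH}). The construction for Theorem \ref{t:gen}(c) is in the spirit of the embedding theorems of Lempert \cite{Lem} and Catlin and D'Angelo \cite{CD}; here the number of negative squares must be controlled exactly.
\end{Rem}

\section{Two basic lemmas}

Let $V=\C^n$ and $h(v,v')=-\sum_{j\le l}v_j\overline{v'_j}+\sum_{j>l}v_j\overline{v'_j}$. A Hermitian form $a$ on $V$ determines a Hermitian form $ah$ on the symmetric square $S^2V$ by
$$
(ah)(v\otimes v,v'\otimes v')=a(v,v')\,h(v,v').
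$$
By \cite[Lemma 2.2]{BEH}, which comes from \cite{BH}, the form $ah$ has at least $l$ negative eigenvalues if $a\neq0$. We need a bound that grows with the rank.

\begin{Lem}\label{l:neg}
If $a$ has rank $k\ge1$, then $ah$ has at least $c(k)$ negative eigenvalues.
\end{Lem}

\begin{proof}
Write $a(v,v')=h(\Lambda v,v')$, and identify $S^2V$ with the symmetric matrices. Then $(ah)(q,q')=\frac12(h\otimes h)(Dq,q')$, where $Dq=\Lambda q+q\Lambda^t$. Hence the radical of $ah$ is $\ker D$.

The graphs of isometries $\C^l\to\C^{n-l}$ are $h$-isotropic. They are Zariski dense in the Grassmannian of $l$-planes, because the unitary group is Zariski dense in the space of matrices. Choose an isotropic $l$-plane $E$ that meets $\operatorname{im}\Lambda$, and each eigenspace of $\Lambda$, in the least possible dimension. We claim that
\begin{equation}\label{rad}
S^2E\cap\ker D\subset S^2(E\cap\ker\Lambda).
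\end{equation}
Let $q\ne0$ belong to the left side, and let $E_q\subset E$ be its column space, so that $q\in S^2E_q$. Since $\Lambda q=-q\Lambda^t$, the space $E_q$ is $\Lambda$-invariant. If $\lambda$ is an eigenvalue of $\Lambda|_{E_q}$, then its eigenspace in $V$ meets $E$ nontrivially, and so has dimension greater than $n-l\ge n/2$. Thus there is only one such $\lambda$, and $2\lambda$ is the only eigenvalue of $D$ on $S^2E_q$. It follows that $\lambda=0$ and $k<l$. Then $k+l<n$, so $\Lambda E_q\subset E\cap\operatorname{im}\Lambda=0$. This proves \eqref{rad}.

Since $\dim(E\cap\ker\Lambda)=\max(l-k,0)$, the image of $S^2E$ in $S^2V/\ker D$ has dimension at least $c(k)$. This image is isotropic for the nondegenerate form induced by $ah$. The dimension of an isotropic subspace is at most the number of negative eigenvalues.
\end{proof}

The second lemma is an algebraicity criterion, proved by a counting argument of Siegel's type.

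\begin{Lem}\label{l:alg}
Let $S$ be a connected $d$-dimensional complex submanifold of an open subset of $\C^m$. Let $t_1,t_2$ be holomorphic functions on $S$ with $dt_1\wedge dt_2\ne0$. Suppose that each level set of $t_1$ and of $t_2$ lies in an algebraic set of pure dimension $d-1$ and degree at most $\mu$. Then the Zariski closure of $S$ has dimension $d$.
\end{Lem}

\begin{proof}
Shrinking $S$ does not change its Zariski closure. We may therefore assume that $(t_1,t_2,\lambda)$ maps $S$ biholomorphically onto a polydisc, where $\lambda\colon\C^m\to\C^{d-2}$ is linear. Each level set of $t_i$ is then connected, and lies in an irreducible variety of dimension $d-1$ and degree at most $\mu$. The map $\lambda$ is dominant on this variety. Hence, for each $c$ and generic $c'$, the disc $\{t_2=c,\ \lambda=c'\}$ lies on an irreducible algebraic curve of degree at most $\mu$.

Fix $\nu\ge1$ and choose $\mu\nu+1$ distinct nonempty level sets of $t_1$. A polynomial of degree at most $\nu$ that vanishes on all of them has more than $\mu\nu$ zeros on each of these discs. By B\'ezout's theorem it vanishes on the discs, and therefore on $S$.

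On an irreducible variety of degree at most $\mu$, a polynomial of degree at most $\nu$ either vanishes identically or has order at most $\mu\nu$ at a given smooth point, again by B\'ezout's theorem. So vanishing on one level set imposes at most $(\mu\nu+1)^{d-1}$ linear conditions. The restrictions to $S$ of the polynomials of degree at most $\nu$ thus form a space of dimension at most $(\mu\nu+1)^d$. This bounds the dimension of the Zariski closure by $d$.
\end{proof}

\section{Preliminaries}\label{s:prelim}

We shall often use the fact that the orthogonal complement of an $(l+1)$-dimensional negative subspace of $\C^{N+2}$ is positive definite. Real-analytic functions will be polarized without change of notation.

Let $F$ be a lift of a CR embedding near $p\in M$, and put $\rho(Z,\bar\zeta)=\la F(Z),F(\zeta)\ra$. Let $\hat T_p$ be the span of $F(p)$ and the first derivatives of $F$ at $p$. The Gram matrix of these $n+2$ vectors is the bordered Levi matrix of $\rho$. It is nondegenerate, and has one more negative eigenvalue than the Levi form of $\rho$. That Levi form has at least $l$ negative eigenvalues, and \eqref{form} has only $l+1$. Hence the Levi form has exactly $l$, and $\hat T_p^\perp$ is positive definite.

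Choose a basis $e_0=F(p),e_1,\dots,e_{n+1}$ of $\hat T_p$ in which the form is $Z_0\overline{W_{n+1}}+Z_{n+1}\overline{W_0}+h$. After dividing $F$ by its $e_0$-component, we have
\begin{equation}\label{normal}
\begin{gathered}
F=e_0+\sum_{j=1}^nz_je_j+we_{n+1}+\phi(z,w),\\
\rho=w+\bar w+h(z,z)+\|\phi(z,w)\|^2 .
\end{gathered}
\end{equation}
Here $(z,w)$ are local coordinates centered at $p$, and $\phi$ has values in $\hat T_p^\perp$ and no terms of degree less than $2$. The Segre variety $\{\rho(\cdot,\bar p)=0\}$ is $\{w=0\}$, and $H_p$ is the $z$-space $V$.

The \emph{CR second fundamental form} is the linear map
$$
\II_p\colon S^2H_p\to\C^{N+2}/\hat T_p,\qquad vv'\mapsto\partial_v\partial_{v'}F(p)\bmod\hat T_p .
$$
For a graph, such as \eqref{normal} or $f_\varphi$, it is at each point of $M$ the restriction to $H_p$ of the Hessian of the graphing function. By the Gauss equation \cite[Lemma 4.3]{BEH}, the Chern--Moser curvature vanishes at $p$ if and only if $\|\II_p(v^2)\|^2$ is divisible by $h(v,v)$. In that case the holomorphic map $v\mapsto\II_p(v^2)$ vanishes on the real hypersurface $h(v,v)=0$, so $\II_p=0$. By \cite{CM}, $M$ is therefore equivalent to $Q^n_l$ near $p$ if and only if $\II$ vanishes near $p$.

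From now on, $F$ is a lift of $f_0$, and $\tilde F$ is a lift of a second CR embedding $f$ into $Q^N_l$, with $N_0\le N\le\infty$. Then
\begin{equation}\label{mult}
\la\tilde F(Z),\tilde F(\zeta)\ra=A(Z,\bar\zeta)\,\rho(Z,\bar\zeta),
\end{equation}
where the \emph{multiplier} $A$ is real-analytic, real-valued and nowhere zero near $M$.

\begin{Lem}\label{l:cong}
The identity \eqref{cong} holds near $p$ if and only if $A=|u|^2$ near $p$ for a holomorphic function $u$.
\end{Lem}

\begin{proof}
Necessity is clear. For sufficiency, divide $\tilde F$ by $u$, so that $A=1$. The closed spans $E$ and $\tilde E$ of the values of $F$ and $\tilde F$ each contain an $(l+1)$-dimensional negative subspace. They are therefore nondegenerate, with positive definite orthogonal complements. Hence each of the relations $\sum c_iF(Z_i)=0$ and $\sum c_i\tilde F(Z_i)=0$ is equivalent to $\sum c_i\rho(Z_i,\cdot)=0$. So $F(Z)\mapsto\tilde F(Z)$ defines an isometry of the finite-dimensional space $E$ onto $\tilde E$. It extends to the required automorphism, since the orthogonal complements of $E\oplus0$ and $\tilde E$ are Hilbert spaces of the same dimension.
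\end{proof}

\section{The second fundamental form, the multiplier, and the Gauss equation}\label{s:gauss}

Call a real power series $G(z,\bar z)$ \emph{positive semidefinite} if $\delta\bar\delta G\ge0$ for every finite linear combination $\delta$ of $z$-derivatives at $0$, where $\bar\delta$ acts on $\bar z$. The next lemma contains the Gauss equation and its higher-order analogues, in the form of an inequality that does not involve $N$.

\begin{Lem}\label{l:gauss}
Let $F$ be as in \eqref{normal}, and suppose that $A(\cdot,\bar p)\equiv\varepsilon\in\{1,-1\}$ on $\{w=0\}$. Then the restriction to $\{w=0\}$ of
\begin{equation}\label{G}
G=\varepsilon\|\phi\|^2+(A-\varepsilon)\big(h(z,z)+\|\phi\|^2\big)
\end{equation}
is positive semidefinite.
\end{Lem}

\begin{proof}
We set $w=0$ throughout. Every term of $A-\varepsilon$ involves both $z$ and $\bar z$, so every term of $G$ has degree at least $2$ in each. Write $\tilde F=v_0+\sum z_jv_j+\psi(z)$ with $\psi=O(|z|^2)$. Comparing coefficients in $\la\tilde F,\tilde F\ra=\varepsilon h+G$, we find that
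\begin{itemize}
\item $v_0$ is a nonzero null vector, orthogonal to all $v_j$ and to $\psi$;
\item $v_1,\dots,v_n$ have Gram matrix $\varepsilon h$ and are orthogonal to $\psi$;
\item $\la\psi,\psi\ra=G$.
\end{itemize}
If $\delta\bar\delta G<0$, then $\delta\psi$ and a negative $l$-plane in the span of $v_1,\dots,v_n$ span an $(l+1)$-dimensional negative subspace. This subspace is orthogonal to the null vector $v_0$, which is impossible.
\end{proof}

The hypothesis of the lemma can be arranged at any $p$, with $\varepsilon$ the sign of $A$, by multiplying $\tilde F$ by $|A(p,\bar p)|^{1/2}/A(\cdot,\bar p)$. This does not change the Hermitian form
$$
a_p:=\partial\bar\partial\log|A|\ \text{ restricted to }H_p .
$$
The part of \eqref{G} of bidegree $(2,2)$ then shows that
\begin{equation}\label{G22}
\varepsilon\big(\|\phi_2\|^2+a_ph\big)\ \text{ is positive semidefinite on }S^2H_p,
\end{equation}
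where $\phi_2$ is the quadratic part of $\phi(z,0)$.

\begin{Lem}\label{l:sign}
If \eqref{nonflat} holds, then $A>0$.
\end{Lem}

\begin{proof}
Suppose that $A<0$. The Levi forms of $\rho$ and $A\rho$ both have exactly $l$ negative eigenvalues, so $l=n/2$. By \eqref{G22}, $\phi_2$ vanishes on the null cone of $h$, and hence identically. Thus $\II$ vanishes on an open subset of $M$, contrary to \eqref{nonflat}.
\end{proof}

We also need a version of the well-known characterization of CR pluriharmonic functions (cf.\ \cite{Lee}).

\begin{Lem}\label{l:plh}
If $A>0$ and $a_p=0$ for all $p$, then locally $A=|u|^2(1+O(\rho^2))$ with $u$ holomorphic.
\end{Lem}

\begin{proof}
Let $\psi=\log A$ and $d^c=i(\bar\partial-\partial)$, and let $\theta$ be the pullback of $d^c\rho$ to $M$. The pullback of $dd^c\psi$ to $M$ vanishes on $\ker\theta$, so it equals $\theta\wedge\beta$ for a $1$-form $\beta$. As it is closed, $d\theta\wedge\beta=0$ on $\ker\theta$. Since $n\ge2$, this gives $\beta=0$ on $\ker\theta$, so the pullback is zero.

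Locally, then, $d^c\psi|_M=dv$ with $v$ real-analytic. The function $\psi+iv$ is CR, because its differential is $2\partial\psi|_M$. Let $g$ be its holomorphic extension. Then $\psi-\operatorname{Re}g=b\rho$ for a real-analytic $b$. Applying $d^c$ and pulling back to $M$ gives $b\theta=0$, so $b$ vanishes on $M$. Take $u=e^{g/2}$.
\end{proof}

\section{Proof of Theorems \ref{t:zar} and \ref{t:sff}}

We begin with the local statement behind both theorems.

\begin{Pro}\label{p:core}
If $A>0$ and $f_0$ satisfies {\rm (R)} on a dense open subset of $M$, then \eqref{cong} holds.
\end{Pro}

\begin{proof}
Let (R) hold at $p$, and suppose that $a_p$ has rank $k\ge1$ and radical $K$. By \eqref{G22}, the form $a_ph$ is nonnegative on $\ker\II_p$. Its radical contains $S^2K$, so it is nonnegative on $\ker\II_p+S^2K$. The annihilator of this subspace consists of the elements of $|\II_p|$ that vanish on $K$, and has dimension less than $c(k)$. This contradicts Lemma \ref{l:neg}. Thus $a_p=0$, and by continuity this holds for all $p$.

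By Lemma \ref{l:plh} we may assume that $A=1+O(\rho^2)$. By Lemma \ref{l:cong} and analytic continuation, it remains to prove that $A\equiv1$. If not, then
$$
A=1+C\rho^{m-1},\qquad m\ge3,\quad C|_M\not\equiv0 .
$$
Choose $p$ such that $C(p)\ne0$, condition (R) holds at $p$, and $s=\dim|\II_p|$ is maximal. Divide $F$ and $\tilde F$ by the same function so as to obtain \eqref{normal}. This preserves $A$ and multiplies $C$ by a positive function. Since $A(\cdot,\bar p)=1$ on $\{w=0\}$, Lemma \ref{l:gauss} shows that
\begin{equation}\label{Gm}
G=\|\phi\|^2+C\big(h(z,z)+\|\phi\|^2\big)^m
\end{equation}
is positive semidefinite on $\{w=0\}$. We shall test it with functionals $\delta$ that annihilate $\phi$.

For $(Z,\bar\zeta)$ in the complexification $\{\rho(Z,\bar\zeta)=0\}$ of $M$, restrict the Hessian of $\phi$ at $Z$ to the symmetric square of the hyperplane $\ker\partial_Z\rho(Z,\bar\zeta)$. This linear map depends holomorphically on $(Z,\bar\zeta)$. It has rank at most $s$ when $\zeta=Z\in M$. These points form a maximal totally real submanifold of the complexification, so the rank is at most $s$ everywhere near $(p,\bar p)$. Taking $\zeta=p$, we see that
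$$
S^2V\ni q\mapsto\sum q^{jk}\phi_{z_jz_k}(z,0)
$$
has constant rank $s$ for small $z$. Its kernels form a holomorphic vector bundle.

Condition (R) with $K=0$ gives $s<l(l+1)/2$. Hence the kernel at $z=0$ contains a nonzero element of $S^2(\C^l\times0)$. Extend it to a section $q(z)$ of the kernel bundle. For $v_1,\dots,v_{m-2}\in V$, put
$$
\delta g=\partial_{v_1}\cdots\partial_{v_{m-2}}\Big(\sum q^{jk}(z)\,g_{z_jz_k}\Big)\Big|_{z=0}.
$$
Then $\delta$ annihilates $\phi(\cdot,0)$. It has order $m$ and principal symbol $\sigma=q(0)v_1\cdots v_{m-2}$. Every term of the second summand in \eqref{Gm} has degree at least $m$ in each of $z$ and $\bar z$. Therefore
$$
0\le\delta\bar\delta G=C(p)\,\sigma(\partial)\overline{\sigma(\partial)}\sum_{|I|=m}\frac{m!}{I!}(-1)^{I_1+\dots+I_l}|z^I|^2 .
$$
If every $v_i$ is the first basis vector of $V$, the factor multiplying $C(p)$ is nonzero and has sign $(-1)^m$. If we replace $v_1$ by the last basis vector, which is possible since $m\ge3$, it is nonzero and has sign $(-1)^{m-1}$. Thus $C(p)=0$, a contradiction.
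\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:sff}$]
Combine Lemma \ref{l:sign} and Proposition \ref{p:core}.
\end{proof}

The next proposition transfers the problem from $M$ to the algebraic hypersurface $X\cap Q^{N_0}_l$. This is where $N$ has to be finite.

\begin{Pro}\label{p:ext}
Let $N<\infty$, let $f_0$ and $f$ be CR embeddings defined on a connected neighborhood $U$ of $M$, and let $X$ be the Zariski closure of $f_0(U)$. For $p$ in a dense open subset of $M$, the variety $X$ is smooth at $f_0(p)$, and there is a holomorphic germ $R\colon(X,f_0(p))\to\CP^{N+1}$ such that
$$
f=R\circ f_0,\qquad R(X\cap Q^{N_0}_l)\subset Q^N_l .
$$
\end{Pro}

\begin{proof}
Let $\gamma=(f_0,f)$, and let $\Gamma$ be the Zariski closure of $\gamma(U)$. It is irreducible, and the image of any nonempty open subset of $U$ is Zariski dense in it. Outside a proper algebraic subset, $\Gamma$ is smooth and its projection to $X$ is a submersion into the smooth locus. The preimage of that subset under $\gamma$ is a proper complex-analytic subset of $U$, so it is nowhere dense in $M$. Choose $p\in M$ outside it and put $s_0=\gamma(p)$.

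We work in a product of affine charts containing $s_0$. Its points are pairs of vectors $s=(x,\tilde x)$, each with one fixed coordinate equal to $1$. Accordingly, we write $\gamma=(F,\tilde F)$. We shall prove that, for all $s,s'\in\Gamma$ near $s_0$,
\begin{equation}\label{orth}
\la x,x'\ra=0\quad\Longrightarrow\quad\la\tilde x,\tilde x'\ra=0 .
\end{equation}
By \eqref{mult}, this holds when $s$ and $s'$ are images of points near $p$.

\smallskip
\emph{Step 1: \eqref{orth} holds for $s\in\Gamma$ and $s'=\gamma(\zeta)$.}
Use the coordinates of \eqref{normal}, and write $\bar\zeta=(\chi,\tau)\in\C^n\times\C$. For $s$ in a neighborhood $\Omega$ of $s_0$ in the chart and $(\chi,\tau)$ in a small polydisc, the equation $\la x,F(\zeta)\ra=0$ has nonzero $\tau$-derivative and is equivalent to $\tau=\Theta(x,\chi)$. Put
$$
\Psi(s,\chi)=\la\tilde x,\tilde F(\zeta)\ra\big|_{\tau=\Theta(x,\chi)},\qquad
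\Sigma=\{s\in\Omega:\Psi(s,\cdot)\equiv0\}.
$$
The analytic set $\Sigma$ contains $\gamma(Z)$ for $Z$ near $p$. We must show that it contains $\Gamma$ near $s_0$.

Take $\chi_1=0$ and a small $\chi_2\ne0$, and put $t_i(s)=\Theta(x,\chi_i)$. By \eqref{normal},
$$
t_i(\gamma(z,w))=-w-h(z,\bar\chi_i)+O(|(z,w)|^2),
$$
so $(t_1,t_2)\circ\gamma$ has rank $2$ at $p$. For each $i$, the set $\Sigma$ is defined by the Taylor coefficients of $\Psi(s,\cdot)$ at $\chi_i$. Shrink $\Omega$ so that finitely many of them suffice, and so that $\Gamma\cap\Omega$ is a connected manifold.

The level set $\{t_i=c\}$ is the part in $\Omega$ of the hyperplane $\la x,F(\zeta)\ra=0$, where $\bar\zeta=(\chi_i,c)$. On this hyperplane, implicit differentiation expresses the finitely many Taylor coefficients as rational functions of $s$. Their degrees are bounded independently of $c$, and their denominators are powers of the nonvanishing function $\partial_\tau\la x,F(\zeta)\ra$. Hence $\Sigma\cap\{t_i=c\}$ is the part in $\Omega$ of an algebraic set. By B\'ezout's inequality, the sum of the degrees of its components is bounded independently of $c$.

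Let $S$ be an irreducible component of $\Sigma$ containing $\gamma(U')$, where $U'$ is a small connected neighborhood of $p$. The image $(t_1,t_2)(S)$ has interior points. So, near a general point of $S$, the set $\Sigma$ coincides with $S$, is smooth, and satisfies $dt_1\wedge dt_2\ne0$. By Lemma \ref{l:alg}, the Zariski closure $S^*$ of $S$ has the same dimension as $S$. Thus $S$ is an irreducible component of $S^*\cap\Omega$. Also $\Gamma\subset S^*$ in our chart.

Let $\nu$ be the normalization map of $S^*$. Then $S=\nu(W)$ for a connected component $W$ of $\nu^{-1}(\Omega)$. The images of those irreducible components of $\nu^{-1}(\Gamma)$ that meet $W$ cover $\gamma(U')$. Since $\gamma(U')$ is Zariski dense in $\Gamma$, one of these components dominates $\Gamma$. Hence $S$ contains a nonempty open subset of $\Gamma\cap\Omega$, and therefore all of it.

\smallskip
\emph{Step 2: \eqref{orth} holds in general.}
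Choose affine functions $(\xi,\eta)$, with $\eta$ scalar, that are local coordinates on $\Gamma$ centered at $s_0$ and satisfy $\partial_\eta\la x,F(p)\ra\ne0$ there. Solve $\la x,x'\ra=0$ for $\eta$, and substitute the solution into $\la\tilde x,\tilde x'\ra$. By the implicit function theorem for algebraic functions, the Taylor coefficients of the result at $\xi=0$ are conjugates of holomorphic algebraic functions of $s'\in\Gamma$. By Step 1 they vanish at $s'=\gamma(\zeta)$ for all $\zeta$ near $p$. The zero set of a nonzero algebraic function lies in a proper algebraic subset, as one sees from the constant term of its minimal polynomial. So these coefficients vanish identically, which proves \eqref{orth}.

\smallskip
Finally, $\Gamma\to X$ is a submersion at $s_0$, and $f_0$ is an embedding near $p$. The section $f_0(Z)\mapsto\gamma(Z)$ therefore extends to a local holomorphic section $x\mapsto(x,R(x))$ of $\Gamma$ over $X$. Applying \eqref{orth} with $s'=s$ shows that $R$ maps $X\cap Q^{N_0}_l$ into $Q^N_l$.
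\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:zar}$]
Let $f$ be a CR embedding of a connected open piece of $M$ into $Q^N_l$, with $N<\infty$. Passing to this piece does not change $X$. Choose $p$ and $R$ as in Proposition \ref{p:ext}.

The linear subspace of $\C^{N_0+2}$ lying over the projective tangent space of $X$ at $f_0(p)$ contains $\hat T_p$. It is therefore nondegenerate, with $l+1$ negative eigenvalues. Hence $\hat M=X\cap Q^{N_0}_l$ is, near $f_0(p)$, a Levi-nondegenerate hypersurface of signature $l$ in $X$, and the inclusion is a CR embedding. Its codimension is less than $l=c(1)$, so it satisfies (R) at all points near $f_0(p)$.

The pullback under $R$ of the defining function of $Q^N_l$ is $\hat A$ times that of $\hat M$, where $\hat A$ is real-analytic. With compatible lifts, $\hat A\circ f_0=A$, and $A>0$ by Lemma \ref{l:sign}. So $R$ is a CR embedding of $\hat M$ with positive multiplier. Proposition \ref{p:core}, applied to $\hat M$, gives $R=T\circ L$. Thus \eqref{cong} holds near $p$, and hence on the whole piece by analytic continuation.
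\end{proof}

\section{Proof of Theorem \ref{t:gen}}

Restricting the Hessian of $\varphi$ at $p_0$ to $H_{p_0}\cong V$ gives a continuous linear surjection $\mathcal E_r\to(S^2V^*)^r$. The preimage of a dense open set is therefore dense and open. In particular $\II_{p_0}\ne0$, and hence \eqref{nonflat} holds, for $\varphi$ in a dense open set.

\begin{proof}[Proof of {\rm (a)}]
Let $\mathcal U_d$ be the set of $\varphi$ for which the monomials of degree at most $d$ in $(z,\varphi(z))$ are linearly independent. It contains the mapping with components $\exp(z_1^{j+1})-1$, $1\le j\le r$, as one sees from their growth along the real $z_1$-axis. Linear independence means that some determinant of values of the monomials is nonzero. Each such determinant is a continuous polynomial function of $\varphi$. Hence $\mathcal U_d$ is open and dense. For $\varphi\in\bigcap_d\mathcal U_d$ we have $X=\CP^{n+r+1}$. Now apply Baire's theorem and Theorem \ref{t:zar}.
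\end{proof}

\begin{proof}[Proof of {\rm (b)}]
Consider linearly independent $r$-tuples of quadratic forms on $V$. Since $r<l(l+1)/2$, their span can violate (R) only for some $k<l$. It does so exactly when the restrictions of the forms to some subspace $K$ of codimension $k$ span a space of dimension at most $r-c(k)$.

Put $e=\dim S^2K^*$. Since $n-k\ge l+1$, we have
$$
e=\binom{n-k}2+(n-k)>r+(n-k).
$$
For fixed $K$, the rank condition is either impossible or has codimension $c(k)\big(e-r+c(k)\big)$. As $c(k)\ge k$, this exceeds the dimension $k(n-k)$ of the Grassmannian of all $K$. So the tuples that are dependent or violate (R) lie in a proper algebraic subset of $(S^2V^*)^r$. If the second fundamental form lies outside this subset at $p_0$, then it does so at nearby points, and Theorem \ref{t:sff} applies.
\end{proof}

\begin{proof}[Proof of {\rm (c)}]
Put $y=(y',y'')=(z',z''/4)$. Let $\mathcal H$ be the Drury--Arveson space of the ball $\{|y|<1\}$ (see \cite{Ar}). Its reproducing kernel is
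$$
\kappa(y,\bar\eta)=\kappa_\eta(y)=\frac1{1-s-t},\qquad s=y'\cdot\overline{\eta'},\quad t=y''\cdot\overline{\eta''},
$$
and the monomials form an orthogonal basis with $\|y^I\|^2=I!/|I|!$. For a tuple $b=(b_i)$ of functions defining bounded multiplication operators $M_{b_i}$ on $\mathcal H$, put $M_b^*u=(M_{b_i}^*u)_i$ and $P_b=\sum M_{b_i}M_{b_i}^*$. Since $M_{b_i}^*\kappa_\eta=\overline{b_i(\eta)}\kappa_\eta$, we have
\begin{equation}\label{ker}
(P_b\kappa_\eta,\kappa_y)=\big(b(y)\cdot\overline{b(\eta)}\big)\,\kappa(y,\bar\eta).
\end{equation}
The identity $(s+t)\kappa=\kappa-1$ shows that $\|M_y^*\|\le1$. In particular, if $b=\sum b_Iy^I$, then $\|M_b^*\|\le\|b\|_1:=\sum|b_I|$. The norm $\|\cdot\|_1$ is finite and continuous on entire mappings.

Since $r\ge l(l+1)/2$, there is $\varphi_0\in\mathcal E_r$ with $|\varphi_0|^2=16|z'|^4$: take suitable multiples of the quadratic monomials in $z'$, followed by zeros. We show that no $f_\varphi$ with $\|\varphi-\varphi_0\|_1<1$ is strongly super-rigid. Put
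$$
b^+=(y'',\varphi/4),\qquad b^0=(y'',\varphi_0/4),\qquad b^-=(1,y')/4 ,
$$
so that $\rho_\varphi/16=|b^+|^2-|b^-|^2$.

By \eqref{ker}, $P_{b^0}$ has kernel $(t+s^2)\kappa$, so it is diagonal in the monomial basis. Consider a monomial of degree $\alpha$ in $y'$ and $\beta$ in $y''$, and let $m=\alpha+\beta$. Its eigenvalue is the ratio of the coefficients of $s^\alpha t^\beta$ in $(t+s^2)\kappa$ and in $\kappa$. This ratio is $1$ for $(\alpha,\beta)=(0,1)$. For $m\ge2$ it is
$$
\frac\beta m+\frac{\alpha(\alpha-1)}{m(m-1)}=1-\frac{\alpha\beta}{m(m-1)}\ge\frac12 .
$$
Let $\mathcal H_0$ be the orthogonal complement of $1,y_1,\dots,y_l$. For $0\ne u\in\mathcal H_0$, we obtain
$$
\|M_{b^+}^*u\|\ge\Big(\frac1{\sqrt2}-\frac14\Big)\|u\|>\frac{\sqrt2}4\|u\|\ge\|M_{b^-}^*u\| .
$$
So the bounded self-adjoint operator $\Delta=P_{b^+}-P_{b^-}$ is positive on a subspace of codimension $l+1$. Its negative spectral subspace has dimension at most $l+1$.

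Apply $4|\Delta|^{1/2}$ to an orthonormal basis of that spectral subspace, and call the resulting functions $\tilde F_0,\dots,\tilde F_l$, adding zeros if necessary. Do the same with an orthonormal basis of its orthogonal complement to obtain $\tilde F_j$ for $j>l$. The sum $\sum|\tilde F_j(y)|^2=16(|\Delta|\kappa_y,\kappa_y)$ is locally bounded, so $\tilde F$ maps the ball holomorphically into $\ell^2$. By \eqref{ker},
$$
\la\tilde F(y),\tilde F(y)\ra=16(\Delta\kappa_y,\kappa_y)=\frac{\rho_\varphi}{1-|y|^2}.
$$
At $p_0$ we have $|y|=1/4$, and the right side is a defining function of $M_\varphi$ near this point. In particular $\tilde F(p_0)\neq0$. Thus $\tilde F$ defines a CR embedding into $Q^\infty_l$ with multiplier $(1-|y|^2)^{-1}$. The logarithm of this multiplier is not pluriharmonic, so by Lemma \ref{l:cong} the embedding is not of the form \eqref{cong}.
\end{proof}

\begin{thebibliography}{HLTX20}

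\bibitem[A74]{A} Alexander, H.: Holomorphic mappings from the ball and polydisc. {\em Math. Ann.} {\bf 209} (1974), 249--256.

\bibitem[Ar98]{Ar} Arveson, W.: Subalgebras of $C^*$-algebras III: Multivariable operator theory. {\em Acta Math.} {\bf 181} (1998), 159--228.

\bibitem[BEH08]{BEH} Baouendi, M. S.; Ebenfelt, P.; Huang, X.: Super-rigidity for CR embeddings of real hypersurfaces into hyperquadrics. {\em Adv. Math.} {\bf 219} (2008), 1427--1445; arXiv:0711.4647.

\bibitem[BEH11]{BEH2} Baouendi, M. S.; Ebenfelt, P.; Huang, X.: Holomorphic mappings between hyperquadrics with small signature difference. {\em Amer. J. Math.} {\bf 133} (2011), 1633--1661.

\bibitem[BH05]{BH} Baouendi, M. S.; Huang, X.: Super-rigidity for holomorphic mappings between hyperquadrics with positive signature. {\em J. Differential Geom.} {\bf 69} (2005), 379--398.

\bibitem[BBG83]{BBG} Berger, E.; Bryant, R.; Griffiths, P.: The Gauss equations and rigidity of isometric embeddings. {\em Duke Math. J.} {\bf 50} (1983), 803--892.

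\bibitem[CD96]{CD} Catlin, D.; D'Angelo, J. P.: A stabilization theorem for Hermitian forms and applications to holomorphic mappings. {\em Math. Res. Lett.} {\bf 3} (1996), 149--166.

\bibitem[CM74]{CM} Chern, S.-S.; Moser, J. K.: Real hypersurfaces in complex manifolds. {\em Acta Math.} {\bf 133} (1974), 219--271.

\bibitem[dCD87]{dCD} do Carmo, M.; Dajczer, M.: Conformal rigidity. {\em Amer. J. Math.} {\bf 109} (1987), 963--985.

\bibitem[EHZ04]{EHZ1} Ebenfelt, P.; Huang, X.; Zaitsev, D.: Rigidity of CR-immersions into spheres. {\em Comm. Anal. Geom.} {\bf 12} (2004), 631--670.

\bibitem[EHZ05]{EHZ2} Ebenfelt, P.; Huang, X.; Zaitsev, D.: The equivalence problem and rigidity for hypersurfaces embedded into hyperquadrics. {\em Amer. J. Math.} {\bf 127} (2005), 169--191.

\bibitem[ES15]{ES} Ebenfelt, P.; Shroff, R.: Partial rigidity of CR embeddings of real hypersurfaces into hyperquadrics with small signature difference. {\em Comm. Anal. Geom.} {\bf 23} (2015); arXiv:1011.1034.

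\bibitem[Fa86]{Fa} Faran, J. J.: The linearity of proper holomorphic maps between balls in the low codimension case. {\em J. Differential Geom.} {\bf 24} (1986), 15--17.

\bibitem[Fo89]{Fo} Forstneri\v c, F.: Extending proper holomorphic mappings of positive codimension. {\em Invent. Math.} {\bf 95} (1989), 31--61.

\bibitem[GH79]{GH} Griffiths, P.; Harris, J.: Algebraic geometry and local differential geometry. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 12} (1979), 355--452.

\bibitem[GLV14]{GLV} Grundmeier, D.; Lebl, J.; Vivas, L.: Bounding the rank of Hermitian forms and rigidity for CR mappings of hyperquadrics. {\em Math. Ann.} {\bf 358} (2014), 1059--1089.

\bibitem[Hu94]{Hu94} Huang, X.: On the mapping problem for algebraic real hypersurfaces in the complex spaces of different dimensions. {\em Ann. Inst. Fourier} {\bf 44} (1994), 433--463.

\bibitem[Hu99]{Hu99} Huang, X.: On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions. {\em J. Differential Geom.} {\bf 51} (1999), 13--33.

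\bibitem[HLTX20]{HLTX} Huang, X.; Lu, J.; Tang, X.; Xiao, M.: Boundary characterization of holomorphic isometric embeddings between indefinite hyperbolic spaces. {\em Adv. Math.} {\bf 374} (2020), 107388.

\bibitem[HZZ26]{HZZ} Huang, X.; Zhang, Y.; Zhu, W.: A Hopf lemma for holomorphic maps into hyperquadrics. Preprint (2026), arXiv:2609.03316.

\bibitem[Le88]{Lee} Lee, J. M.: Pseudo-Einstein structures on CR manifolds. {\em Amer. J. Math.} {\bf 110} (1988), 157--178.

\bibitem[Lem90]{Lem} Lempert, L.: Imbedding Cauchy--Riemann manifolds into a sphere. {\em Internat. J. Math.} {\bf 1} (1990), 91--108.

\bibitem[W77]{W77} Webster, S. M.: On the mapping problem for algebraic real hypersurfaces. {\em Invent. Math.} {\bf 43} (1977), 53--68.

\bibitem[W79]{W79} Webster, S. M.: The rigidity of C-R hypersurfaces in a sphere. {\em Indiana Univ. Math. J.} {\bf 28} (1979), 405--416.

\end{thebibliography}
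\end{document}
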